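\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\bM{\mathbb{M}}

\begin{document}
\baselineskip=15pt

\title{Decomposition of positive matrices with Hermitian blocks by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a positive matrix $H$ with $\beta\times\beta$ Hermitian
blocks, $\beta$ a power of two. Bourin and Lee proved that a direct sum of
copies of $H$ is a mean of $\beta$ isometric congruences of the corresponding
direct sum of copies of its partial trace. We give a short inductive proof, in
which each step divides the number of blocks by two. It uses two $2\times 2$
matrices, the parallelogram law and the polar decomposition, and it covers
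real and complex matrices at once. An example shows that the decomposition
fails for three blocks.
\end{abstract}

{\small\noindent AMS subject classification: 15A60, 47A30, 15A42.}

\section{Introduction and a two-block identity}

A positive semi-definite matrix whose blocks are all Hermitian is majorised by
its partial trace, the sum of its diagonal blocks. This is a case of a theorem
of Hiroshima \cite{H} in quantum information theory. Bourin and Lee
\cite[Theorem 2.1]{BL2} found an exact decomposition behind this majorisation,
and the purpose of the present note is to prove it in a simpler way.

We write $\bM_{d,n}$ for the $d\times n$ matrices over a fixed field, either
$\mathbb{R}$ or $\mathbb{C}$, and $\bM_n^+$ for the positive semi-definite
matrices in $\bM_n=\bM_{n,n}$. An isometry is a matrix $V$ with $V^*V=I$. The
direct sum of $m$ copies of $A$ is $\oplus^m A=I_m\otimes A$. The integers
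$1,2,4,8,\ldots$ are called dyadic.

\begin{theorem}[Bourin--Lee]\label{thm-BL}
Suppose that $\beta$ is dyadic and that all the blocks $A_{s,t}\in\bM_n$ of
$H=[A_{s,t}]\in\bM_{\beta n}^+$ are Hermitian. Put $\Delta=\sum_s A_{s,s}$ and
$m=2^{\beta}$. There are isometries $V_1,\ldots,V_\beta\in\bM_{m\beta n,mn}$
such that
\begin{equation}\label{dec}
\oplus^m H=\frac1\beta\sum_{k=1}^{\beta}V_k\left(\oplus^m\Delta\right)V_k^*.
\end{equation}
\end{theorem}

The proof in \cite{BL2} grew out of work with Lin \cite{BLL2}. It is given
again in \cite[Section 6.3]{B}, and we know of no other. It has three stages.
A representation of the Clifford algebra with $\beta$ generators is used to
make the off-diagonal blocks antisymmetric. A congruence by a Hadamard matrix
of order $\beta$ is then shown to equalise the diagonal blocks. Finally, the
decomposition lemma of \cite{BL1} splits the resulting matrix into isometric
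congruences of its diagonal blocks.

We replace these three stages by one inductive step. Its model is the known
argument for two complex blocks, which goes back to Lin and Wolkowicz
\cite{LW}; see also \cite{BLL1}. If $X^*Y$ is Hermitian, then
$Z^{\pm}=X\pm iY$ satisfy
\begin{equation}\label{two}
(Z^{\pm})^*Z^{\pm}=X^*X+Y^*Y,\qquad
\tfrac12\left\{Z^+(Z^+)^*+Z^-(Z^-)^*\right\}=XX^*+YY^*.
\end{equation}
Thus two matrices have been merged into one. This operation cannot be
iterated, because the product of two merged pairs, $(X+iY)^*(X'+iY')$, need
not be Hermitian when the products of $X,Y,X',Y'$ are. Our observation is that
the hypothesis does survive if \emph{each pair is merged in a tensor factor of
its own}. The idea of obtaining anticommuting coefficients at the cost of
direct sums is taken from \cite{BLL2,BL2}.

Section 2 puts the theorem in a form suited to induction, and Section 3 proves
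it. No result from the papers cited is used there. Section 4 contains comments
which are not needed for the proof.

\section{Direct sums and Hermitian products}

We say that $X_1,\ldots,X_\beta\in\bM_{d,n}$ have \emph{Hermitian products} if
$X_s^*X_t$ is Hermitian for all $s,t$. Lin \cite[Theorem 4.1]{L} stated
Hiroshima's majorisation for such families. We do the same for the
decomposition.

\begin{theorem}\label{thm-main}
Let $\beta$ be dyadic, let $d\ge n$, and let $X_1,\ldots,X_\beta\in\bM_{d,n}$
have Hermitian products. Put
\[
H=\sum_{s=1}^{\beta}X_sX_s^*,\qquad \Delta=\sum_{s=1}^{\beta}X_s^*X_s,
\qquad m=2^{\beta-1}.
\]
Then \eqref{dec} holds for some isometries $V_1,\ldots,V_\beta\in\bM_{md,mn}$.
\end{theorem}

Block matrices are recovered by cutting a square root into block columns, as
in the usual proof of the lemma of \cite{BL1}. Theorem \ref{thm-BL} is the
case $\alpha=\beta$, $m=2^\beta$ of the next statement.

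\begin{cor}\label{cor-block}
Suppose that all the blocks $A_{s,t}\in\bM_n$ of
$H=[A_{s,t}]\in\bM_{\alpha n}^+$ are Hermitian, and put
$\Delta=\sum_sA_{s,s}$. If $\beta\ge\alpha$ is dyadic and $m=l\,2^{\beta-1}$
with $l$ a positive integer, then \eqref{dec} holds for some isometries
$V_k\in\bM_{m\alpha n,mn}$.
\end{cor}

\begin{proof}
Write $T=H^{1/2}=[X_1\ \cdots\ X_\alpha]$ with $X_s\in\bM_{\alpha n,n}$. From
$H=T^*T$ we get $A_{s,t}=X_s^*X_t$, and from $H=TT^*$ we get
$H=\sum_sX_sX_s^*$. Apply Theorem \ref{thm-main}, with $X_s=0$ for $s>\alpha$,
and replace each $V_k$ by $\oplus^lV_k$.
\end{proof}

The sum of the $mj$ largest eigenvalues is a convex function of a Hermitian
matrix. Applying it to \eqref{dec} for $j=1,\ldots,n$ gives Hiroshima's
majorisation for Hermitian blocks. Further eigenvalue and trace inequalities
are derived from \eqref{dec} in \cite[Section 2]{BL2}.

\section{Proof of Theorem 2.1}

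\begin{proof}
We use induction on the dyadic number $\beta$, for all sizes $d\ge n$ at once.
If $\beta=1$, the polar decomposition $X_1=V(X_1^*X_1)^{1/2}$, with $V$ an
isometry, gives $H=V\Delta V^*$.

Let $\beta=2b$ and $r=2^b$, and write $Y_j=X_{b+j}$ for $1\le j\le b$. Let
$P_j,R_j\in\bM_r=\otimes^b\bM_2$ be the tensor products having, respectively,
\[
P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
R=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
in the $j$-th place and $I_2$ elsewhere. Merge $X_j$ and $Y_j$ into
\[
Z_j^{\pm}=P_j\otimes X_j\pm R_j\otimes Y_j\ \in\bM_{rd,rn}.
\]
For either sign,
\[
(Z_i^{\pm})^*Z_j^{\pm}=P_iP_j\otimes X_i^*X_j+R_iR_j\otimes Y_i^*Y_j
\pm\left(P_iR_j\otimes X_i^*Y_j+R_iP_j\otimes Y_i^*X_j\right).
\]
If $i\neq j$, each of the four terms is a tensor product of Hermitian
matrices, hence is Hermitian. If $i=j$, the bracket vanishes, since $PR=-RP$
and $X_j^*Y_j=Y_j^*X_j$. As $P^2=R^2=I_2$, what remains is
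\begin{equation}\label{right}
(Z_j^{\pm})^*Z_j^{\pm}=\oplus^r\left(X_j^*X_j+Y_j^*Y_j\right).
\end{equation}
So, for each sign, the $b$ matrices $Z_1^{\pm},\ldots,Z_b^{\pm}$ have
Hermitian products, and $\sum_j(Z_j^{\pm})^*Z_j^{\pm}=\oplus^r\Delta$. Since
$2^{b-1}=m/r$, the induction hypothesis gives isometries
$V_k^{\pm}\in\bM_{md,mn}$ such that
\begin{equation}\label{ind}
\oplus^{m/r}\sum_{j=1}^bZ_j^{\pm}(Z_j^{\pm})^*
=\frac1b\sum_{k=1}^bV_k^{\pm}\left(\oplus^m\Delta\right)(V_k^{\pm})^*.
\end{equation}
By the parallelogram law,
\begin{equation}\label{left}
\tfrac12\left\{Z_j^+(Z_j^+)^*+Z_j^-(Z_j^-)^*\right\}
=\oplus^r\left(X_jX_j^*+Y_jY_j^*\right).
\end{equation}
Hence the half-sum of the two identities \eqref{ind} is \eqref{dec}.
\end{proof}

The matrices $P$ and $R$ are real, so real data give real isometries. No
invertibility has been assumed.

\section{Comments}

\subsection{Relation to earlier arguments}

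If the induction is unwound, it ends with $\beta$ matrices of the form
$\sum_s\pm\,C_s\otimes X_s$. The signs form a Hadamard matrix, and the $C_s$
are products of copies of $P$ and $R$ along the branches of a binary tree, a
known way of representing a Clifford algebra \cite{V}. This explains the
presence of these two structures in \cite{BL2}. In Section 3 neither has to be
constructed, and none of their properties has to be verified.

Lin \cite[Problem 2.8]{L} asked for an inductive proof of the majorisation for
Hermitian blocks, based on the case of two blocks. The halving step does
reduce the general case to that one, although the step is a direct computation
rather than an application of the two-block inequality.

\subsection{Fewer copies over the complex field}

For complex matrices and $\beta=2$, identity \eqref{two} and the polar
decomposition give Theorem \ref{thm-main} with $m=1$. For $\beta=4$, the two
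pairs can share a single factor $\bM_2$. Take
\[
Z_1^{\pm}=I_2\otimes X_1\pm PR\otimes Y_1,\qquad
Z_2^{\pm}=P\otimes X_2\pm R\otimes Y_2.
\]
Then \eqref{right} and \eqref{left} hold with $r=2$, and
$(Z_1^{\pm})^*Z_2^{\pm}$ is Hermitian because its four coefficients are, up to
sign, $P$ or $R$. Applying the case $\beta=2$ gives \eqref{dec} with $m=2$. We
thus recover, without quaternions, the decompositions of \cite{BLL3} for small
partitions.

We do not claim that $2^{\beta-1}$ is the least number of copies. Viesti and
Streltsov \cite{VS} deduce from the solution of Horn's problem that, if
prescribed spectra of complex Hermitian summands and of their sum can be
realised after every eigenvalue is repeated $m$ times, then they can be
realised without repetition. By that much deeper result, \eqref{dec} implies
its own version with $m=1$ and complex isometries.

\subsection{Three blocks}

The introduction of \cite{BL2} leaves open whether three Hermitian blocks per
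row allow an average of three terms, and suggests that they do not. This is
correct, whatever the number of copies. In particular, the assumption on
$\beta$ cannot simply be removed from Theorem \ref{thm-BL}. Let $E_{s,t}$
denote the matrix units of $\bM_3$.

\begin{prop}
The matrix $H\in\bM_9$ with real symmetric blocks
$A_{s,t}=\delta_{s,t}I_3+E_{s,t}+E_{t,s}$ is positive semi-definite. For no
$m$ does it admit a decomposition \eqref{dec} with $\beta=3$.
\end{prop}

\begin{proof}
We have $\Delta=5I_3$ and $H=I_9+F+ww^*$, where $F(x\otimes y)=y\otimes x$ and
$w=\sum_se_s\otimes e_s$. Hence $H$ acts as $5$ on $w$, as $2$ on the
five-dimensional space of symmetric tensors orthogonal to $w$, and as $0$ on
the antisymmetric tensors.

Suppose that \eqref{dec} holds. The projections $G_k=V_kV_k^*$ have rank $3m$,
and $G_1+G_2+G_3=\frac35\oplus^mH$ has eigenvalues $3$, $6/5$, $0$ with
multiplicities $m$, $5m$, $3m$. Since $0\le G_k\le I$, each $G_k$ is the
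identity on the first eigenspace and zero on the third. It therefore restricts
to a projection of rank $2m$ on the second. On this space, of dimension $5m$,
\[
G_1+G_2=\tfrac65 I-G_3.
\]
The left side has rank at most $4m$ and the right side is invertible, a
contradiction.
\end{proof}

\end{document}
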